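# Almost Optimal Sequential Tests of Finite Composite Hypotheses at Arbitrary Error Rates

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study sequential testing of a simple null hypothesis against finitely many alternatives when the error levels $\alpha$ and $\beta$ tend to zero at arbitrary rates. We construct one test that minimizes, within an $o(1)$ term, both the expected sample size under the null and a weighted expected sample size under the alternative. Earlier results of this precision required $|\log\alpha|\sim|\log\beta|$. We evaluate both minima up to $o(1)$, also when several alternatives are equally close to the null. We describe the expected sample sizes that are attainable under the alternative, and we prove a conjecture of Fellouris and Tartakovsky. The optimality theorems extend to several finite composite hypotheses, and finite Kullback–Leibler numbers suffice for them.

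*Key words and phrases:* Generalized likelihood ratio, Minimax sequential tests, Optimal stopping, Third-order asymptotic optimality.

## 1. Introduction

Suppose that independent observations $X_1,X_2,\dots$ with a common density $f$, relative to a $\sigma$-finite measure $\nu$, arrive one at a time, and that we must decide between

$$\mathsf H_0: f=f_0\qquad\text{and}\qquad \mathsf H_1: f\in\{f_1,\dots,f_K\}.\tag{1.1}$$

A sequential test $\delta=(T,d)$ consists of a stopping time $T\ge0$ and a decision $d$ taken at time $T$. Both may use an auxiliary randomization that is independent of the data. The event $\{d=k\}$ means that $T<\infty$ and $\mathsf H_k$ is accepted. We write $\mathsf P_i$ and $\mathsf E_i$ when $f=f_i$, and $\mathsf E^{\mathbf p}=\sum_{i=1}^Kp_i\mathsf E_i$ for a positive probability vector $\mathbf p$. We compare tests within the class

$$\mathcal C_{\alpha,\beta}=\Big\{\delta:\ \mathsf P_0(d=1)\le\alpha,\ \max_{1\le i\le K}\mathsf P_i(d=0)\le\beta\Big\}.$$

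A test in this class is *almost optimal* for a criterion if it attains the infimum within $o(1)$ as $\alpha,\beta\to0$.

For $K=1$, the sequential probability ratio test minimizes both expected sample sizes exactly (Wald and Wolfowitz, 1948). For finitely many densities, Lorden (1977) showed that combinations of one-sided tests are optimal within $o(1)$ among tests with no larger error probabilities. He assumed finite second moments and thresholds of the same order.

Fellouris and Tartakovsky (2013), hereafter FT, used Lorden's theory to study a mixture likelihood ratio test (MiLRT) and a weighted generalized likelihood ratio test (WGLRT) for (1.1). Their Theorems 4 and 5 show that, with suitable weights, these tests are almost optimal for $\mathsf E^{\mathbf p}[T]$ and almost minimax, provided that $|\log\alpha|\sim|\log\beta|$. Their Remark 3 conjectures that $\log\alpha/\log\beta$ need only be bounded away from zero and infinity. Under $\mathsf H_0$, they obtained optimality within $O(1)$ if one alternative is closest to $f_0$, and first-order optimality otherwise.

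The survey of Bartroff and Tartakovsky (2024) still states the composite result under $|\log\alpha|\sim|\log\beta|$. It notes that Lorden's theorem for simple hypotheses can be carried over to bounded ratios of logarithms. In the related problem of sequential multiple testing, Liu and Song (2026) proved optimality within $O(1)$. They also expanded the optimal expected sample size, in the presence of ties, with a remainder of order $|\log\alpha|^{1/4+\epsilon}$.

The first contribution of this work is to remove every condition on the relative rates of $\alpha$ and $\beta$. We show that a WGLRT, with a randomized calibration, is almost optimal for $\mathsf E_0[T]$ and $\mathsf E^{\mathbf p}[T]$ simultaneously (Theorem 2). We also show that the WGLRT itself, with arbitrary large thresholds, is optimal within $o(1)$ among tests with no larger error probabilities (Theorem 1). Both results hold for several composite hypotheses, and neither needs second moments or non-arithmetic distributions.

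Second, we evaluate the two minima. Under the distributional assumptions of FT, and in the notation of Section 2,

$$\inf_{\mathcal C_{\alpha,\beta}}\mathsf E^{\mathbf p}[T]=\sum_{i=1}^K\frac{p_i}{I_i}\Big[(1-\beta)|\log\alpha|+\kappa_i+\log\frac{s\mathcal L_i}{p_i}\Big]+o(1),\qquad s=\sum_{i=1}^K\frac{p_i}{I_i}.\tag{1.2}$$

The formula of FT is (1.2) without the factor $1-\beta$. It is therefore valid exactly when $\beta|\log\alpha|\to0$. We show that both of their tests are almost optimal throughout this range, which proves their conjecture. Theorem 4 gives the companion formula under $\mathsf H_0$, including the constant term in the presence of ties.

Section 2 contains the notation, and Section 3 gives matching upper and lower bounds on expected sample sizes. The optimality theorems are proved in Section 4. Section 5 treats the null hypothesis and the choice of weights, and Section 6 concludes.

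## 2. Notation, Assumptions and Definitions

We work with a finite family $\{f_i:i\in\Theta\}$ of densities that define distinct, mutually absolutely continuous laws. The set $\Theta$ is partitioned into hypotheses $\mathcal A_0,\dots,\mathcal A_m$, $m\ge1$, and $\mathcal B_k=\Theta\setminus\mathcal A_k$. We fix $p_i>0$ with $\sum_{i\in\mathcal A_k}p_i=1$ for each $k$, and put $\mathsf E^{(k)}=\sum_{i\in\mathcal A_k}p_i\mathsf E_i$.

For positive levels $\boldsymbol\alpha=(\alpha_{jk})$, let

$$\mathcal C_{\boldsymbol\alpha}=\{\delta:\ \mathsf P_j(d=k)\le\alpha_{jk}\ \text{ for all }k\text{ and }j\in\mathcal B_k\}.$$

Problem (1.1) is the case $\mathcal A_0=\{0\}$, $\mathcal A_1=\{1,\dots,K\}$, $\alpha_{01}=\alpha$, $\alpha_{j0}=\beta$. The letter $C$ denotes constants that do not depend on thresholds, levels or tests.

### 2.1. Elements of renewal theory

Let $\Lambda_t^{ij}=\prod_{n\le t}f_i(X_n)/f_j(X_n)$, $Z_t^{ij}=\log\Lambda_t^{ij}$ and $\rho=\max_{i\ne j}\int\sqrt{f_if_j}\,d\nu<1$. For $i\ne j$,

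$$\mathsf E_i[(\Lambda_t^{ji})^{1/2}]\le\rho^t,\qquad \mathsf P_i(Z_t^{ij}\le x)\le e^{x/2}\rho^t,\tag{2.1}$$

and consequently

$$\sum_{t\ge0}\mathsf P_i(Z_t^{ij}\le x)\le C(1+x^+).\tag{2.2}$$

With $\tau_+=\inf\{t\ge1:Z_t^{ij}>0\}$, Lorden's $\mathcal L$-numbers are

$$\mathcal L_{ij}=\exp\Big\{-\sum_{t\ge1}\frac1t\big[\mathsf P_j(Z_t^{ij}>0)+\mathsf P_i(Z_t^{ij}\le0)\big]\Big\}=\frac{\mathsf P_j(\tau_+=\infty)}{\mathsf E_i[\tau_+]}.\tag{2.3}$$

The second equality follows from the ladder epoch identities in Feller (1971, Section XII.7), which need no moments. We have $\mathcal L_{ij}=\mathcal L_{ji}\in(0,1]$, and we write $\mathcal L_*$ for the smallest of these numbers.

For problem (1.1), put $\Lambda^i=\Lambda^{i0}$, $Z^i=Z^{i0}$, $\mathcal L_i=\mathcal L_{i0}$, $I_i=\mathsf E_i[Z^i_1]$ and $I_0^i=-\mathsf E_0[Z_1^i]$. Suppose that $Z_1^i$ is non-arithmetic and square integrable under $\mathsf P_0$ and $\mathsf P_i$. Let $\tau^+$ and $\tau^-$ be the first times that $Z^i\ge c$ and $Z^i\le-c$, respectively. As $c\to\infty$,

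$$I_i\mathsf E_i[\tau^+]=c+\kappa_i+o(1),\qquad e^c\,\mathsf P_0(\tau^+<\infty)\to\gamma_i,\tag{2.4}$$

$$I_0^i\mathsf E_0[\tau^-]=c+\kappa_0^i+o(1),\qquad e^c\,\mathsf P_i(\tau^-<\infty)\to\gamma_0^i,\tag{2.5}$$

$$I_0^i\sum_{t\ge0}\mathsf P_0(Z_t^i>-c)=c+m_i+o(1),\qquad m_i=\frac{\mathsf E_0[(Z_1^i)^2]}{2I_0^i}.\tag{2.6}$$

Here the $\kappa$'s are the means of the limiting overshoots, the $\gamma$'s are their Laplace transforms at 1, and $\mathcal L_i=\gamma_iI_i=\gamma_0^iI_0^i$. See Siegmund (1985, Chapter VIII), Lorden (1977, Theorem 5) and Stone (1965).

The following lemma is a case of the multidimensional renewal theorem (Port and Stone, 1969). We include a short proof by the classical harmonic function argument.

**Lemma 1.** *Let $i,j,l$ be distinct and $S_t=(Z_t^{ij},Z_t^{il})$. For every bounded Borel set $D\subset\mathbb R^2$, $\sum_{t\ge0}\mathsf P_i(S_t\in z+D)\to0$ as $\|z\|\to\infty$.*

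*Proof.* The support of $S_1$ contains two linearly independent points $z_1,z_2$. Otherwise $Z_1^{il}=\theta Z_1^{ij}$ a.s., and the strictly convex function $u\mapsto\mathsf E_i\exp(-uZ_1^{ij})$ equals 1 at $u=0,1,\theta$. This forces $\theta\in\{0,1\}$, that is, $f_l=f_i$ or $f_l=f_j$.

By (2.2) and the strong Markov property, the expected number of visits of $S$ to any ball of radius $R$ is at most $C(1+R)$. Take a continuous, compactly supported $g\ge\mathbb 1_D$, and put $H(z)=\sum_t\mathsf E_ig(S_t-z)$. Then $H$ is bounded and uniformly continuous, and $H(z)=g(-z)+\mathsf E_iH(z-S_1)$.

If $\|y_n\|\to\infty$, then along a subsequence $H(y_n+\cdot)$ converges locally uniformly to a bounded continuous solution of $H_\infty(z)=\mathsf E_iH_\infty(z-S_1)$. By the theorem of Choquet and Deny (1960), every point of the support of $S_1$ is a period of such a solution. Hence, for every integer $L\ge1$,

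$$L^2H_\infty(0)=\lim_n\sum_{0\le a,b<L}H(y_n+az_1+bz_2)\le CL.$$

The inequality holds because the corresponding sum of translates of $g$ is bounded uniformly in $L$ and vanishes outside a ball of radius $O(L)$. Thus $H_\infty(0)=0$. ∎

### 2.2. The WGLRT

Given positive multipliers $\lambda=(\lambda_{jk})$, $j\in\mathcal B_k$, define for $i\in\mathcal A_k$

$$\tau_i=\inf\{t\ge0:\ \Lambda_t^{ij}\ge\lambda_{jk}\mathcal L_{ij}/p_i\ \text{ for all }j\in\mathcal B_k\}.\tag{2.7}$$

The WGLRT $(N,d_N)$ stops at $N=\min_i\tau_i$ and accepts the hypothesis that contains a minimizing index. This is the rule of Lorden (1977). We always assume $\lambda_*\mathcal L_*>1$, where $\lambda_*=\min\lambda_{jk}$. Then indices from different hypotheses cannot attain the minimum together. A change of measure gives

$$\mathsf P_j(d_N=k)\le\sum_{i\in\mathcal A_k}\mathsf P_j(\tau_i<\infty)\le\frac1{\lambda_{jk}\mathcal L_*},\qquad j\in\mathcal B_k.\tag{2.8}$$

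In problem (1.1), write $\lambda_{01}=B$, $\lambda_{j0}=Aq_0^j/\mathcal L_j$ and $q_1^i=p_i/\mathcal L_i$. The test then stops when

$$\max_iq_1^i\Lambda_t^i\ge B\qquad\text{or}\qquad\max_jq_0^j\Lambda_t^j\le1/A.\tag{2.9}$$

This is the WGLRT of FT. Their MiLRT has sums in place of the two maxima.

### 2.3. Assumptions

We use the following conditions.

**(C1)** $\int\sqrt{f_if_l}\,\log^+(f_i/f_j)\,d\nu<\infty$ whenever $i\in\mathcal A_k$ and $j,l\in\mathcal B_k$.

**(C2)** For each $k$, $\max_j\alpha_{jk}\to0$ and $(\max_j\alpha_{jk})\,|\log\min_j\alpha_{jk}|\to0$.

**(C3)** In problem (1.1), each $Z_1^i$ is non-arithmetic and square integrable under $\mathsf P_0$ and $\mathsf P_i$.

Condition (C2) compares only levels that belong to the same decision. For $\mathcal C_{\alpha,\beta}$ it says nothing more than $\alpha,\beta\to0$.

Condition (C1) holds if all Kullback–Leibler numbers are finite, because its integrand is at most $f_i\log^+(f_i/f_j)+f_l\log^+(f_l/f_j)$.

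Condition (C3) is the distributional assumption of FT, and we need it only for explicit formulas. It implies (C1): use the Cauchy–Schwarz inequality for $i=0$, and $\log^+u\le\sqrt u$ for $i\ge1$.

## 3. Asymptotic Bounds for the Operating Characteristics

We bound the performance of the WGLRT from above, and that of an arbitrary test from below, by the same expression. It is built from one stopping problem for each density. These problems involve different multipliers for different hypotheses, so no common sampling cost ties their rates together.

### 3.1. An auxiliary stopping problem

Fix $i\in\mathcal A_k$. For $x\in(0,\infty)^{\mathcal B_k}$, put $|x|=\sum_jx_j$ and $x(t)=(x_j\Lambda_t^{ji})_{j\in\mathcal B_k}$. Products of vectors are taken coordinatewise. Define

$$G_i(x)=\inf_T\mathsf E_i\big[T+|x(T)|\big]=\inf_T\Big\{\mathsf E_i[T]+\sum_jx_j\mathsf P_j(T<\infty)\Big\},\tag{3.1}$$

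where $T\ge0$ ranges over $\mathsf P_i$-integrable stopping times. Also let

$$\tau_i(x)=\inf\{t\ge0:\ x_j(t)\mathcal L_{ij}\le1\text{ for all }j\},\qquad h_i(x)=\mathsf E_i[\tau_i(x)],\qquad c_i(x)=\sum_jx_j\mathsf P_j(\tau_i(x)<\infty).$$

Then $c_i(x)=\mathsf E_i|x(\tau_i(x))|\le C$, and $G_i$ and $h_i$ are nondecreasing in each coordinate. The time in (2.7) is $\tau_i(x^i)$, where

$$x^i=\lambda_k/p_i,\qquad\lambda_k=(\lambda_{jk})_{j\in\mathcal B_k}.$$

**Lemma 2.**

*(a) $G_i(x)\le|x|$, and both $G_i(x)$ and $h_i(x)$ are at most $C\log(2+|x|)$.*

*(b) $G_i(x)\le\mathsf E_i[T+G_i(x(T))]$ for every $\mathsf P_i$-integrable stopping time $T$.*

*(c) $G_i(xy)\le G_i(x)+C\log(2+|y|)$, and the same holds for $h_i$.*

*(d) $G_i(x)=h_i(x)+c_i(x)+o(1)$ as $\min_jx_j\to\infty$.*

*Proof.* (a) Let $\sigma(y)$ be the first time that $y_j\Lambda_t^{ji}\le1$ for all $j$. By (2.2), $\mathsf E_i[\sigma(y)]\le C\log(2+|y|)$. Use $T=0$ and $T=\sigma(x)$ in (3.1), and note that $\tau_i(x)\le\sigma(x)$.

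(b) The value function satisfies the optimality equation

$$G_i(x)=\min\{|x|,\ 1+\mathsf E_iG_i(x(1))\}$$

(Chow, Robbins and Siegmund, 1971). Thus $t+G_i(x(t))$ is a submartingale. Stop it at $T\wedge t$ and let $t\to\infty$. The limit is justified because (a) gives $G_i(x)\le C\sum_jx_j^{1/2}$, so that $\mathsf E_iG_i(x(t))\to0$ by (2.1).

(c) At time $\sigma(y)$, the process started from $xy$ lies below $x$ in every coordinate. Use monotonicity, together with (b) for $G_i$ and the strong Markov property for $h_i$.

(d) Suppose that $\tau$ is a.s. finite and that $G_i(x(t))<|x(t)|$ for $t<\tau$. Then the submartingale stopped at $\tau$ is a martingale, and Fatou's lemma gives

$$G_i(x)\ge\mathsf E_i[\tau+G_i(x(\tau))].\tag{3.2}$$

We first recall Lorden's solution of the one-dimensional problem. Let $g$ be the value function when $\mathcal B_k$ is replaced by $\{j\}$. It is concave, equals $u$ for $u\le1$, and grows at most logarithmically. Hence $\{u:g(u)=u\}=(0,u^*]$ for some finite $u^*\ge1$.

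For $u>u^*$, let $\tau$ be the first time that $u\Lambda_t^{ji}\le u^*$. Then (3.2) yields $u\ge\mathsf E_i[\tau]+u\mathsf P_j(\tau<\infty)$, so $u\mathsf P_j(\tau=\infty)\ge\mathsf E_i[\tau_+]$. As $u\downarrow u^*$, $\mathsf P_j(\tau=\infty)\downarrow\mathsf P_j(\tau_+=\infty)$. By (2.3), $u^*\ge1/\mathcal L_{ij}$.

It follows that $G_i(x)\ge g(x_j)=x_j$ if $x_j\mathcal L_{ij}\le1$. If instead $x_j\mathcal L_{ij}>1$, the rule $\tau_+$ has cost at most $|x|+(1-x_j\mathcal L_{ij})\mathsf E_i[\tau_+]<|x|$. Therefore (3.2) applies to $\tau=\tau_i(x)$, and

$$0\le h_i(x)+c_i(x)-G_i(x)\le\mathsf E_i\big[|x(\tau)|-\max_jx_j(\tau)\big].$$

Every $x_j(\tau)$ is at most $1/\mathcal L_*$. For any $\eta>0$, the right-hand side is thus at most

$$|\Theta|\eta+C\sum_{j\ne l}\sum_{t\ge0}\mathsf P_i\big(x_j(t),x_l(t)\in[\eta,1/\mathcal L_*]\big).$$

The double sum tends to zero by Lemma 1, and $\eta$ is arbitrary. ∎

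### 3.2. An upper bound for the WGLRT

**Lemma 3.** *Under* (C1), *as $\lambda_*\to\infty$, for every $i\in\mathcal A_k$,*

$$\mathsf E_i[N]\le\mathsf P_i(d_N=k)\,G_i(x^i)-c_i(x^i)+o(1).\tag{3.3}$$

*Moreover,*

$$\sum_{i\in\mathcal A_k}p_ic_i(x^i)\ge\sum_{j\in\mathcal B_k}\lambda_{jk}\mathsf P_j(d_N=k).\tag{3.4}$$

*Proof.* Inequality (3.4) follows from the first inequality in (2.8).

Let $\sigma=\min_{l\in\mathcal B_k}\tau_l$ and $D=\{\sigma<\tau_i\}$. Then $\{d_N\ne k\}\subset D$ a.s. and $N\le\tau_i-(\tau_i-\sigma)\mathbb 1_D$. On $D$, the strong Markov property and Lemma 2(c) give

$$\mathsf E_i[\tau_i-\sigma\mid\mathcal F_\sigma]=h_i(x^i(\sigma))\ge h_i(x^i)-C\Big(1+\sum_{j\in\mathcal B_k}(Z_\sigma^{ij})^+\Big),$$

where $\mathcal F_\sigma$ is the information available at time $\sigma$. Hence

$$\mathsf E_i[N]\le\mathsf P_i(d_N=k)\,h_i(x^i)+C\,\mathsf E_i\Big[1+\sum_j(Z_\sigma^{ij})^+;\ \sigma<\infty\Big].$$

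At time $\sigma$ we have $\Lambda_\sigma^{li}\ge\lambda_*\mathcal L_*$ for some $l\in\mathcal B_k$. The last expectation is therefore at most

$$(\lambda_*\mathcal L_*)^{-1/2}\sum_{l\in\mathcal B_k}\sum_{t\ge1}\mathsf E_i\Big[(\Lambda_t^{li})^{1/2}\Big(1+\sum_j(Z_t^{ij})^+\Big)\Big]\le C\lambda_*^{-1/2}\sum_{t\ge1}t\rho^{t-1}.$$

Here we bounded $(Z_t^{ij})^+$ by the sum of the positive parts of its increments, and used independence and (C1).

Now (3.3) follows from Lemma 2(d), since $c_i$ is bounded and $\mathsf P_i(d_N=k)\to1$. ∎

### 3.3. A lower bound for arbitrary tests

**Lemma 4.** *Fix $k$ and $R>0$. Consider tests with $\mathsf E^{(k)}[T]<\infty$ whose error probabilities are all at most $\epsilon$, and multipliers with $\lambda_{jk}\mathsf P_j(d=k)\le R$ for $j\in\mathcal B_k$. As $\epsilon\to0$, uniformly over these tests and multipliers,*

$$\mathsf E^{(k)}[T]\ge\sum_{i\in\mathcal A_k}p_i\mathsf P_i(d=k)\,G_i(x^i)-\sum_{j\in\mathcal B_k}\lambda_{jk}\mathsf P_j(d=k)-o(1).\tag{3.5}$$

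*Proof.* By Lemma 2(b),

$$G_i(x^i)\le\mathsf E_i[T]+\mathsf E_i[G_i(x^i(T))].\tag{3.6}$$

Let $\hat\imath$ be an index in $\mathcal A_k$ with the largest likelihood at time $T$, ties being broken in a fixed order. We split the last expectation over the events

$$D_i=\{d=k,\ \hat\imath=i\},\qquad D_i'=\{d=k,\ \hat\imath\ne i\},\qquad D_i''=\{d\ne k\}.$$

We will use Jensen's inequality in the form

$$\mathsf E_i[\log(2+Y);D]\le\mathsf P_i(D)\log\big(2+\mathsf E_i[Y;D]/\mathsf P_i(D)\big),\qquad Y\ge0.\tag{3.7}$$

The events $D_i$ partition $\{d=k\}$. Since $G_i(x)\le|x|$, a change of measure gives

$$\sum_{i\in\mathcal A_k}p_i\mathsf E_i[G_i(x^i(T));D_i]\le\sum_{i\in\mathcal A_k}\sum_{j\in\mathcal B_k}\lambda_{jk}\mathsf P_j(D_i)=\sum_{j\in\mathcal B_k}\lambda_{jk}\mathsf P_j(d=k).$$

Next, for any $j\in\mathcal B_k$, $n\ge1$ and $L>0$, a change of measure and (2.1) give

$$\mathsf P_i(D_i')\le\mathsf P_i(d=k,\,T\le n)+|\Theta|\sum_{t>n}\rho^t\le\mathsf P_i(\Lambda_n^{ij}>L)+L\epsilon+C\rho^n.$$

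Choosing first $n$ and then $L$, we see that $\mathsf P_i(D_i')\to0$ uniformly. Also $\mathsf E_i[|x^i(T)|;D_i']\le|\Theta|R/p_i$. Lemma 2(a) and (3.7) now yield $\mathsf E_i[G_i(x^i(T));D_i']=o(1)$.

Finally, $\mathsf P_i(D_i'')\le m\epsilon$, and $Y=\sum_{j\in\mathcal B_k}\Lambda_T^{ji}$ has $\mathsf E_i[Y]\le|\Theta|$. Lemma 2(c) and (3.7) yield

$$\mathsf E_i[G_i(x^i(T));D_i'']\le\mathsf P_i(D_i'')\,G_i(x^i)+o(1).$$

Multiply (3.6) by $p_i$, sum over $i$, and insert the three estimates. ∎

## 4. Asymptotic Optimality Properties

### 4.1. Almost optimality of the WGLRT

We begin with an approximate Wald–Wolfowitz theorem in which the thresholds are unrelated to each other.

**Theorem 1.** *Suppose that* (C1) *holds, and let $\mathcal C^*$ be the class of tests with $\mathsf P_j(d=l)\le\mathsf P_j(d_N=l)$ for all $l$ and $j\in\mathcal B_l$. As $\lambda_*\to\infty$,*

$$\mathsf E^{(k)}[N]=\inf_{\mathcal C^*}\mathsf E^{(k)}[T]+o(1),\qquad k=0,\dots,m.$$

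*Proof.* Let $\delta\in\mathcal C^*$ have $\mathsf E^{(k)}[T]<\infty$. Then $\mathsf P_i(d=k)\ge\mathsf P_i(d_N=k)$ for $i\in\mathcal A_k$. By (2.8), Lemma 4 applies with $R=1/\mathcal L_*$. Hence

$$\mathsf E^{(k)}[T]\ge\sum_{i\in\mathcal A_k}p_i\mathsf P_i(d_N=k)G_i(x^i)-\sum_{j\in\mathcal B_k}\lambda_{jk}\mathsf P_j(d_N=k)-o(1).$$

By Lemma 3, the right-hand side is at least $\mathsf E^{(k)}[N]-o(1)$. ∎

When all hypotheses are simple, the WGLRT is the matrix sequential probability ratio test. It thus minimizes every expected sample size within $o(1)$, however its thresholds tend to infinity.

### 4.2. Almost optimality for prescribed error levels

The error probabilities of the WGLRT may fall well below the prescribed levels. This matters at arbitrary rates, because an unused probability $\beta$ is worth an order of $\beta|\log\alpha|$ observations. We will spend the unused probabilities in a short preliminary stage. This resembles the device of stopping at time zero with a small probability, familiar from feedback coding (Polyanskiy, Poor and Verdú, 2011).

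For $i\in\mathcal A_k$, let $e_i=\sum_{l\ne k}\alpha_{il}$, and define

$$\Psi_k(\lambda_k)=\sum_{i\in\mathcal A_k}p_i(1-e_i)\,G_i(\lambda_k/p_i)-\sum_{j\in\mathcal B_k}\lambda_{jk}\alpha_{jk}.$$

**Theorem 2.** *Suppose that* (C1) *and* (C2) *hold. There is a test $(T^*,d^*)\in\mathcal C_{\boldsymbol\alpha}$ such that*

$$\mathsf E^{(k)}[T^*]=\inf_{\mathcal C_{\boldsymbol\alpha}}\mathsf E^{(k)}[T]+o(1)\qquad\text{for all }k=0,\dots,m.$$

*For any fixed $R\ge2/\mathcal L_*$,*

$$\inf_{\mathcal C_{\boldsymbol\alpha}}\mathsf E^{(k)}[T]=\sup\{\Psi_k(\lambda_k):\ 0<\lambda_{jk}\alpha_{jk}\le R\text{ for all }j\}+o(1).\tag{4.1}$$

*In particular, in problem (1.1), one test is almost optimal for both $\mathsf E_0[T]$ and $\mathsf E^{\mathbf p}[T]$ as $\alpha,\beta\to0$ at arbitrary rates.*

*Proof.* Lemma 4 gives "$\ge$" in (4.1). It therefore suffices to find a test in $\mathcal C_{\boldsymbol\alpha}$, and multipliers with $\lambda_{jk}\alpha_{jk}\le R$, such that $\mathsf E^{(k)}[T^*]\le\Psi_k(\lambda_k)+o(1)$ for all $k$. Put $\epsilon=(\max_{j,k}\alpha_{jk})^{1/2}$.

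*Step 1: the multipliers.* Let $(\tilde N,\tilde d)$ be the WGLRT with random multipliers $\lambda_{jk}e^{\epsilon\xi_{jk}}$, where the $\xi_{jk}$ are independent and uniform on $[0,1]$. Its error probabilities $a_{jk}(\lambda)=\mathsf P_j(\tilde d=k)$ are continuous in $\lambda$. Indeed, in logarithmic coordinates they are convolutions of bounded measurable functions with an integrable kernel.

Let $\Pi$ be the coordinatewise projection onto the box $\prod_{j,k}[\epsilon/\alpha_{jk},R/\alpha_{jk}]$. On this box $\lambda_*\ge1/\epsilon\to\infty$. By Brouwer's theorem, the map

$$\lambda\mapsto\Pi\big(\lambda+a(\lambda)-(1-\epsilon)\boldsymbol\alpha\big)$$

has a fixed point, which we use from now on.

No coordinate of the fixed point is at its upper endpoint, since there (2.8) gives $a_{jk}\le\alpha_{jk}/2<(1-\epsilon)\alpha_{jk}$. Thus $a_{jk}\le(1-\epsilon)\alpha_{jk}$, with equality unless $\lambda_{jk}\alpha_{jk}=\epsilon$. In both cases

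$$0\le\lambda_{jk}(\alpha_{jk}-a_{jk})\le R\epsilon.\tag{4.2}$$

Using $\tau_i(x^i)$ in (3.1), and then Lemma 2(d), we get

$$G_i(e^\epsilon x^i)\le h_i(x^i)+e^\epsilon c_i(x^i)=G_i(x^i)+o(1).$$

Now average (3.3) and (3.4) over $\xi$, and use (4.2). This gives bounded numbers $\tilde c_i\ge0$ such that

$$\mathsf E_i[\tilde N]\le\mathsf P_i(\tilde d=k)G_i(x^i)-\tilde c_i+o(1),\qquad\sum_{i\in\mathcal A_k}p_i\tilde c_i\ge\sum_{j\in\mathcal B_k}\lambda_{jk}\alpha_{jk}-o(1).\tag{4.3}$$

*Step 2: the preliminary stage.* Let $n_k$ be the least integer with $2|\Theta|\rho^{n_k}\le\epsilon\min_j\alpha_{jk}$, and let $u_{jk}\in[0,2\alpha_{jk}]$ for $j\in\mathcal B_k$. The test $(T^*,d^*)$ operates as follows.

- At time zero it selects at most one pair, choosing $(j,k)$ with probability $u_{jk}$.
- If $(j,k)$ is selected, it takes $n_k$ observations. It accepts $\mathsf H_k$ if the maximum likelihood index $\hat\theta_{n_k}\in\Theta$ equals $j$.
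- In all other cases it runs $(\tilde N,\tilde d)$ on fresh observations.

Let $w_j$ be the $\mathsf P_j$-probability of ending in the preliminary stage. For $j\in\mathcal B_k$,

$$\mathsf P_j(d^*=k)=\sum_{l\in\mathcal B_k}u_{lk}\,\mathsf P_j(\hat\theta_{n_k}=l)+(1-w_j)a_{jk}.$$

This is continuous in $u$. By (2.1), $\mathsf P_j(\hat\theta_{n_k}=l)\le\rho^{n_k}$ for $l\ne j$, and hence $\mathsf P_j(\hat\theta_{n_k}=j)\ge1/2$. The displayed probability is therefore at most $\alpha_{jk}$ when $u_{jk}=0$, and at least $\alpha_{jk}$ when $u_{jk}=2\alpha_{jk}$. By the Poincaré–Miranda theorem, we can choose $u$ so that $\mathsf P_j(d^*=k)=\alpha_{jk}$ for all pairs at once.

*Step 3: the expected sample sizes.* By (C2), $\sum_{j,k}u_{jk}n_k\to0$. For $i\in\mathcal A_k$ we have $w_i\to0$ and

$$(1-w_i)\mathsf P_i(\tilde d=k)\le\mathsf P_i(d^*=k)=1-e_i.$$

Consequently, by (4.3),

$$\mathsf E_i[T^*]=(1-w_i)\mathsf E_i[\tilde N]+o(1)\le(1-e_i)G_i(x^i)-\tilde c_i+o(1).$$

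Averaging with the weights $p_i$ and using (4.3) again gives $\mathsf E^{(k)}[T^*]\le\Psi_k(\lambda_k)+o(1)$. ∎

**Remark 1.** Condition (C1) was used only in Lemma 3. Without it, the bound $N\le\tau_i$ gives (3.3) with the extra term $\mathsf P_i(d_N\ne k)h_i(x^i)$. Hence Theorem 2 needs no integrability condition at all when $(\max_{j,k}\alpha_{jk})|\log\min_{j,k}\alpha_{jk}|\to0$.

**Remark 2.** Since $G_i$ is monotone, raising each $y_j=\lambda_{jk}\alpha_{jk}$ to $\max(y_j,\eta)$ lowers $\Psi_k$ by at most $|\Theta|\eta$. To evaluate (4.1), it therefore suffices to expand $\Psi_k$ uniformly for $y$ in compact subsets of the positive orthant.

### 4.3. Performance under the alternative and almost minimaxity

From now on we consider problem (1.1). For a test $\delta$, define its excess under $\mathsf P_i$ by

$$\Delta_i(\delta)=I_i\mathsf E_i[T]-(1-\beta)|\log\alpha|-\kappa_i-\log\gamma_i.$$

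**Theorem 3.** *Suppose that* (C3) *holds and that $\alpha,\beta\to0$ at arbitrary rates.*

*(a) Expansion (1.2) holds.*

*(b) Uniformly over $\delta\in\mathcal C_{\alpha,\beta}$,*

$$\sum_{i=1}^Ke^{-\Delta_i(\delta)}\le1+o(1).$$

*Conversely, let $w$ be any positive probability vector. The test of Theorem 2 with $p_i\propto w_iI_i$ has $\Delta_i\to-\log w_i$ for every $i$.*

*(c) The minimax Kullback–Leibler information is*

$$\inf_{\mathcal C_{\alpha,\beta}}\max_iI_i\mathsf E_i[T]=(1-\beta)|\log\alpha|+\log\sum_{i=1}^K\gamma_ie^{\kappa_i}+o(1).$$

*Proof.* (a) By Lemma 2(d) and (2.4), $I_iG_i(x)=\log(x\mathcal L_i)+\kappa_i+1+o(1)$ as $x\to\infty$. Hence, uniformly for $y$ in compact subsets of $(0,\infty)$,

$$\Psi_1(y/\alpha)=\sum_i\frac{p_i}{I_i}\Big[(1-\beta)|\log\alpha|+\kappa_i+1+\log\frac{y\mathcal L_i}{p_i}\Big]-y+o(1).$$

The maximum is at $y=s$. Apply (4.1) with $R$ large, and Remark 2.

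(b) With $w_i=p_i/(sI_i)$, part (a) reads

$$\inf_{\mathcal C_{\alpha,\beta}}\sum_iw_i\Delta_i(\delta)=-\sum_iw_i\log w_i+o(1).\tag{4.4}$$

A test in $\mathcal C_{\alpha,\beta}$ also meets the constraints for any subset of the alternatives. So the lower bound in (4.4) holds for every subset.

Take a sequence of tests along which $\Delta_i\to\Delta_i^*\in[-\infty,\infty]$ for all $i$. Subsets of size one give $\Delta_i^*\ge0$. If some $\Delta_i^*$ is finite, use the subset $\{i:\Delta_i^*<\infty\}$ with $w_i\propto e^{-\Delta_i^*}$. This gives $\sum_ie^{-\Delta_i^*}\le1$, which proves the first assertion.

For the test of Theorem 2, any such limit also satisfies $\sum_iw_i\Delta_i^*=-\sum_iw_i\log w_i$. The equality case of Jensen's inequality forces $e^{-\Delta_i^*}=w_i$.

(c) If $\max_iI_i\mathsf E_i[T]=(1-\beta)|\log\alpha|+v$, then (b) gives $e^{-v}\sum_i\gamma_ie^{\kappa_i}\le1+o(1)$. The choice $w_i\propto\gamma_ie^{\kappa_i}$ attains this bound. ∎

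The constant in (c) is the one found for open-ended mixture tests by Fellouris and Tartakovsky (2012). We now prove the conjecture of FT, in a larger range.

**Corollary 1.** *Suppose that* (C3) *holds and $\beta|\log\alpha|\to0$. Consider the MiLRT or the WGLRT with $q_1^i=p_i/\mathcal L_i$, any fixed positive weights $q_0^i$, and thresholds $A,B\to\infty$. If the test belongs to $\mathcal C_{\alpha,\beta}$ and $\mathsf P_0(d=1)\sim\alpha$, then it is almost optimal for $\mathsf E^{\mathbf p}[T]$. If also $p_i\propto\mathcal L_ie^{\kappa_i}$, it attains the infimum in Theorem 3(c) within $o(1)$.*

*Proof.* Theorem 1(b) of FT states that, for both tests, $\mathsf P_0(d=1)\le(1+o(1))\sum_iq_1^i\gamma_i/B$ as $A,B\to\infty$. Here $\sum_iq_1^i\gamma_i=s$, so $B\le(s+o(1))/\alpha$. Both tests stop no later than $\tau_i$. By (2.4),

$$I_i\mathsf E_i[T]\le|\log\alpha|+\kappa_i+\log(s\mathcal L_i/p_i)+o(1).$$

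Compare this with Theorem 3(a) and (c). ∎

## 5. How to Select the Weights $q_0^j$?

### 5.1. Performance under the null hypothesis

Order the alternatives so that $I_0=\min_jI_0^j$ is attained exactly for $j\le r$. Let $\Sigma$ be the $\mathsf P_0$-covariance matrix of $(Z_1^j)_{j\le r}$, and let $W$ be a centered normal vector with this covariance. Put

$$\omega=\max_{j\le r}W_j,\qquad\mu_1=\mathsf E[\omega],\qquad\mu_2=\mathsf E[\omega^2],\qquad\pi_j=\mathsf P(W_j=\omega),$$

with $\pi_j=0$ for $j>r$. For distinct $j,l\le r$, the variable $Z_1^j-Z_1^l$ has mean zero and is not a.s. zero. The maximum is thus a.s. attained only once, and $\sum_j\pi_j=1$.

Define the renewal function

$$U(b)=\sum_{t\ge0}\mathsf P_0\Big(\max_{j\le r}Z_t^j>-b\Big).$$

By (2.2), $U(b)=O(b)$ as $b\to\infty$.

**Lemma 5.** *Suppose that* (C3) *holds, and let $\tau=\inf\{t:\ Z_t^j\le-b-v_j\text{ for all }j\le K\}$. As $b\to\infty$, uniformly for $v$ in bounded sets,*

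$$I_0\mathsf E_0[\tau]=I_0U(b)+\sum_{j\le r}\pi_j(v_j+\kappa_0^j-m_j)+o(1),\qquad e^{b+v_j}\mathsf P_j(\tau<\infty)=\pi_j\gamma_0^j+o(1).$$

*Proof.* Let $|v_j|\le c$ for all $j$, and let $Q$ be the number of $t\ge0$ with $\max_{j\le K}Z_t^j>-b$. Let $\tau^j$ and $Q^j$ be the analogues of $\tau$ and $Q$ for the single walk $Z^j$.

We first show that $\mathsf E_0[Q]=U(b)+o(1)$. For $r=K$ this is an identity. Otherwise choose $I'$ with $I_0<I'<\min_{l>r}I_0^l$. The difference is at most $\sum_t\mathsf P_0(Z_t^1\le-b<\max_{l>r}Z_t^l)$, and each term tends to zero. On the $t$-th event, either $Z_t^1\le-I't$ or $Z_t^l>-I't$ for some $l>r$. These probabilities are summable by the theorem of Hsu and Robbins (1947), so dominated convergence applies.

Next, let $\sigma$ be the first time that $\max_jZ_t^j\le-b+c$. Both $\tau$ and $Q$ lie between $\sigma$ and

$$\sigma+\#\{t\ge0:\ \max_j(Z^j_{\sigma+t}-Z^j_\sigma)>-2c\}.$$

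The last count has a fixed distribution, with finite mean by (2.2). Thus $\tau-Q$ is uniformly integrable, and so is each $\tau^j-Q^j$.

Put $t_\pm=\lfloor b/I_0\pm b^{2/3}\rfloor$, and let $J$ maximize $Z^j_{t_-}$ over $j\le r$. By the central limit theorem, $\mathsf P_0(J=j)\to\pi_j$. With probability tending to one, the following three statements hold.

1. $Z_t^j>-b+b^{3/5}$ for all $t\le t_-$ and $j\le r$.
2. $Z_t^J\ge Z_t^l+b^{2/5}$ for all $t\in[t_-,t_+]$ and $l\ne J$.
3. $Z_t^j<-b-b^{3/5}$ for all $t\ge t_+$ and $j\le K$.

The first statement follows from Kolmogorov's inequality. For the second, the lead at time $t_-$ over $l\le r$ is of order $\sqrt b$, and it changes by $O_P(b^{1/3})$ within the window. The lead over $l>r$ is of order $b$. For the third, $Z^j_{t_+}\le-b-I_0b^{2/3}+O_P(\sqrt b)$, and the supremum of the later increments is $O_P(1)$.

When all three statements hold and $b$ is large, $\tau=\tau^J$, $Q=Q^J$, and $Z_\tau^l+b\le c-b^{2/5}$ for $l\ne J$. Uniform integrability gives

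$$\mathsf E_0[\tau-Q]=\sum_{j\le r}\mathsf E_0[\tau^j-Q^j;\ J=j]+o(1).$$

Now condition on the first $t_-$ observations. When statement 1 holds, the remaining distance $b+Z^j_{t_-}$ exceeds $b^{3/5}$. By (2.5) and (2.6), the conditional mean of $\tau^j-Q^j$ is then $(v_j+\kappa_0^j-m_j)/I_0+o(1)$, uniformly. This proves the first assertion.

For the second, write $e^{b+v_j}\mathsf P_j(\tau<\infty)=\mathsf E_0\exp(Z_\tau^j+b+v_j)$. The integrand is at most 1, and it tends to zero in probability on $\{J\ne j\}$. On $\{J=j\}$, the same conditioning and (2.5) give the limit $\pi_j\gamma_0^j$. ∎

To make $U$ explicit, write $(Z_1^j+I_0)_{j\le r}=\Gamma\zeta$ under $\mathsf P_0$. Here $\Gamma$ has full column rank, and $\zeta$ has mean zero and identity covariance. We may take $W=\Gamma Y$ with $Y$ standard normal. The first Edgeworth polynomial of $\zeta$ is

$$\mathcal P(y)=\tfrac16\,\mathsf E_0\big[\langle\zeta,y\rangle^3-3\|\zeta\|^2\langle\zeta,y\rangle\big].$$

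**Theorem 4.** *Suppose that* (C3) *holds and that $\alpha,\beta\to0$ at arbitrary rates. Put $b=|\log\beta|$ and $0\log0=0$.*

*(a) We have*

$$I_0\inf_{\mathcal C_{\alpha,\beta}}\mathsf E_0[T]=(1-\alpha)I_0U(b)+\sum_{j\le r}\pi_j\big[\kappa_0^j+\log(\pi_j\gamma_0^j)-m_j\big]+o(1).$$

*For $r=1$, the right-hand side is $(1-\alpha)b+\kappa_0^1+\log\gamma_0^1+o(1)$.*

*(b) Suppose also that $\mathsf E_0\|\zeta\|^3<\infty$ and $\limsup_{\|u\|\to\infty}|\mathsf E_0e^{\mathrm i\langle u,\zeta\rangle}|<1$. Then*

$$\begin{aligned}I_0\inf_{\mathcal C_{\alpha,\beta}}\mathsf E_0[T]={}&(1-\alpha)\big(b+\mu_1\sqrt{b/I_0}\big)+\sum_{j\le r}\pi_j\big[\kappa_0^j+\log(\pi_j\gamma_0^j)\big]\\&+\frac{\mu_2-\sum_{j\le r}\pi_j\Sigma_{jj}}{2I_0}+\mathsf E[\omega\mathcal P(Y)]+o(1).\end{aligned}$$

*Proof.* (a) Apply Lemma 5 with $v_j=\log(y_j\mathcal L_j)$, so that $\tau=\tau_0(y/\beta)$. By Lemma 2(d), uniformly for $y$ in compact subsets of $(0,\infty)^K$,

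$$I_0G_0(y/\beta)=I_0U(b)+\sum_{j\le r}\pi_j\big[\log(y_j\mathcal L_j)+1+\kappa_0^j-m_j\big]+o(1).$$

Now $\Psi_0(y/\beta)=(1-\alpha)G_0(y/\beta)-|y|$. The supremum of $I_0^{-1}\sum_j\pi_j\log y_j-|y|$ is approached as $y_j\to\pi_j/I_0$. The formula follows from (4.1), Remark 2 and $\mathcal L_j=\gamma_0^jI_0$ for $j\le r$. For $r=1$, use (2.6).

(b) Let $\bar S_t$ be the normalized sum of $t$ independent copies of $\zeta$. We use the nonuniform Edgeworth expansion of Bhattacharya and Rao (1986, Theorem 20.1 and its corollaries). Under our assumptions it states that, uniformly over convex Borel sets $D$,

$$\mathsf P_0(\bar S_t\in D)=\mathsf E\big[1+t^{-1/2}\mathcal P(Y);\ Y\in D\big]+\frac{o(t^{-1/2})}{1+\operatorname{dist}(0,\partial D)^3}.$$

Take $D=\{y:\max_j(\Gamma y)_j\le u_t\}$ with $u_t=(I_0t-b)/\sqrt t$, so that $\operatorname{dist}(0,\partial D)\ge|u_t|/C$. For $t\ge1$, the $t$-th term of $U(b)$ is $\mathsf P_0(\bar S_t\notin D)$.

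The remainders sum to $O(1/b)$ over $t\notin[b/(2I_0),2b/I_0]$. Over this interval they sum to $o(1)$, because there $\sum_tt^{-1/2}(1+|u_t|^3)^{-1}=O(1)$.

Since $u_t$ increases in $t$, we have $\omega>u_t$ exactly when $t<t^*$, where

$$\sqrt{t^*}=\frac{\omega}{2I_0}+\sqrt{\frac b{I_0}+\frac{\omega^2}{4I_0^2}},\qquad I_0t^*=b+\omega\sqrt{\frac b{I_0}}+\frac{\omega^2}{2I_0}+O\Big(\frac{|\omega|^3}{\sqrt b}\Big).$$

Therefore

$$U(b)=\mathsf E\lceil t^*\rceil+\mathsf E\Big[\mathcal P(Y)\sum_{1\le t<t^*}t^{-1/2}\Big]+o(1).$$

Since $\omega$ has a density, the Riemann–Lebesgue lemma shows that $t^*$ is asymptotically uniform modulo 1. Thus $\mathsf E\lceil t^*\rceil=\mathsf E[t^*]+1/2+o(1)$.

The difference $\sum_{1\le t<t^*}t^{-1/2}-\sum_{1\le t<b/I_0}t^{-1/2}$ tends to $\omega/I_0$ and is bounded in absolute value by $C(1+|\omega|)$. As $\mathsf E[\mathcal P(Y)]=0$, dominated convergence yields

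$$I_0U(b)=b+\mu_1\sqrt{b/I_0}+\frac{\mu_2+I_0^2}{2I_0}+\mathsf E[\omega\mathcal P(Y)]+o(1).\tag{5.1}$$

Substitute this in (a), with $m_j=(\Sigma_{jj}+I_0^2)/(2I_0)$. ∎

**Remark 3.** Expansions of this type for particular tests go back to Dragalin, Tartakovsky and Veeravalli (2000). Remark 1 of FT announces one for $\mathsf E_0[N]$. Its constant term has $\mu_1^2$ where Lemma 5 and (5.1) give $\mu_2-\sum_j\pi_j\Sigma_{jj}$. The two expressions are not equal: for two independent, identical Gaussian channels, the latter is zero while $\mu_1>0$.

### 5.2. An explicit design

Unless the two levels are extremely unequal, no randomization is needed and the weights have a closed form.

**Corollary 2.** *Suppose that* (C3) *holds and $\alpha|\log\beta|+\beta|\log\alpha|\to0$. Consider the WGLRT (2.9) with*

$$q_1^i=\frac{p_i}{\mathcal L_i},\qquad q_0^j=\begin{cases}\pi_j\gamma_0^j,&\pi_j>0,\\1,&\pi_j=0.\end{cases}$$

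*It belongs to $\mathcal C_{\alpha,\beta}$ for suitable thresholds $A\sim1/\beta$ and $B\sim s/\alpha$. With any such thresholds, it is almost optimal for both $\mathsf E_0[T]$ and $\mathsf E^{\mathbf p}[T]$.*

*Proof.* By (2.8), (2.4) and Lemma 5,

$$\mathsf P_0(d_N=1)\le\frac{s+o(1)}B,\qquad\mathsf P_j(d_N=0)\le\frac{1+o(1)}A.$$

So suitable thresholds exist. Bound $\mathsf E_i[N]\le\mathsf E_i[\tau_i]$ by (2.4) for $i\ge1$. For $i=0$, use Lemma 5 with $b=|\log\beta|$ and $v_j=\log(A\beta q_0^j)$. The resulting bounds agree with (1.2) and Theorem 4(a) up to $o(1)$, because $\beta|\log\alpha|\to0$ and $\alpha U(b)\to0$. ∎

The best weights for accepting $\mathsf H_0$ thus do not depend on $\mathbf p$. They are determined by the probabilities $\pi_j$ that each alternative is the last one to be ruled out.

## 6. Conclusion

For a simple null hypothesis and a finite alternative, one test minimizes the expected sample size under the null and a weighted expected sample size under the alternative within $o(1)$, at all rates $\alpha,\beta\to0$. Both minima are evaluated to the same precision. The optimality theorem extends to several composite hypotheses under (C1) and (C2).

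We have not determined whether (C1) can be dropped at arbitrary rates. Nor have we treated levels that violate (C2), a situation that cannot occur in $\mathcal C_{\alpha,\beta}$. Our arguments give no rate for the $o(1)$ terms.
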